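\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\CB}{\mathcal B}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sT}{\mathsf T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\Sp}{Sp}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\neu}[1]{\par\vspace{1ex}\noindent\refstepcounter{para}\label{#1}{\bf(\thepara)}\qquad}

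\begin{document}
\title{Smoothable Quiver Varieties of Picard Number One}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine all flag quivers whose toric Fano variety has Picard number one
and is smoothable. The smoothings are built from quadrics, minuscule
homogeneous spaces, symplectic and bisymplectic Grassmannians, and two sporadic
varieties, one of which is the Cayley Grassmannian.
\end{abstract}
\maketitle

\section{Introduction}

\neu{intro-result}
Grassmannians and partial flag manifolds degenerate to toric Fano varieties
given by ladder-shaped quivers \cite{BCKS}. Altmann and van Straten \cite{AS}
embedded these into the class of {\em flag quivers} $Q$. They proved that the
associated Fano variety $\PP(Q)$ is smoothable in codimension three exactly
if every simple knot of $Q$ has a bypass. This leaves open which $\PP(Q)$ are
degenerations of manifolds.

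We answer this in every dimension when $\PP(Q)$ has Picard number one,
cf.\ Theorem~\ref{main}, and thereby for all flag quivers with one sink,
cf.\ Corollary~\ref{onesink}. In Picard number one,
{\em $\PP(Q)$ is smoothable if and only if $Q$ consists of $b$ free arrows,
$a$ isolated simple knots, and at most one further component $K$, which up to
reversal is taken from the table in {\rm(\ref{table})} and satisfies
$3a+b\le\gamma(K)$.} No planarity is assumed, and a smoothing is identified
in each case. Flag quivers with several sinks are not classified here.

The idea is that along a toric stratum $\PP(Q)$ looks like a cone. This cone
stays singular wherever its finitely many deformation parameters of negative
weight vanish. Their leading terms can be read off from the bypasses, and
the absence of common zeros forces $Q$ into a very rigid shape.

\neu{intro-earlier}
The smoothability of the quivers coming from minuscule spaces is due to
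Gonciulea and Lakshmibai \cite{GL}, see also \cite{BCKS}. Miura \cite{Mi}
treats the smoothing of Calabi--Yau threefolds in Hibi varieties, which again
concerns codimension three. For Fano threefolds see \cite{Na,Pe,CHP}.
The role of negative weights goes back to Pinkham \cite{Pi}.

Two entries of our table are the trapezoids and the root poset of type $H_3$.
They are known to have the same order polynomials as certain minuscule
posets \cite{Pr,HPPW}. Here these equalities are realized by flat
degenerations. For the trapezoids we follow Proctor's idea of restricting
to the symplectic group.

\neu{intro-contents}
In \S\ref{flag} we recall what is needed from \cite{AS} and present the table.
The obstruction to smoothing is developed in \S\ref{persist}. In \S\ref{shape}
and \S\ref{fences} it is used to exclude all other components.
The smoothings are constructed in \S\ref{smooth}.

\section{Flag quivers}\label{flag}

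\neu{setup}
We work over $\C$. Let $Q$ be a quiver without oriented cycles, with one
source $s$ and one sink $t$. The other vertices are called {\em knots}. Each
knot has as many incoming as outgoing arrows, and at least two of each.
These are the tight flag quivers with one sink of \cite{AS}.

A {\em route} is a path from $s$ to $t$. We regard arrows as variables and
paths as monomials. The routes parametrize a normal projective toric Fano
variety $\PP(Q)$ of dimension $\#Q_1-\#Q_0+1$. A knot is {\em blocking} if it
lies on every route. For any tight flag quiver, the Picard number is the number
of sinks plus the number of blocking knots \cite[Prop.~24]{AS}. Until
Corollary~\ref{onesink} we therefore assume that no knot is blocking.

We write $u\le v$ if there is a path $u\leadsto v$. Parents and children of
a knot may be $s$ and $t$. Arrows from $s$ to a knot are {\em source legs},
arrows from a knot to $t$ are {\em sink legs}, and arrows $s\to t$ are
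{\em free}. Reversing all arrows, denoted by $^*$, does not change $\PP(Q)$.
Thus every statement has a dual.

A knot is {\em simple} if it has valence four and is not joined by a double
arrow to another knot of valence four. A {\em bypass} of a simple knot $b$ is
a sum $\mu\in\Z^{Q_1}$ of two paths which avoid $b$ and lead from its two
parents to its two children.

\begin{theorem}[{\cite[Thms.~31, 32, Cor.~33]{AS}}]\label{AS}
The versal base $\CB$ of $\PP(Q)$ is smooth. Its tangent space has a basis
indexed by the bypasses $\mu$ of the simple knots $b$. The torus weight of
such a class is $\mu$ minus the four arrows at $b$. The variety $\PP(Q)$ is
smoothable in codimension three if and only if every simple knot has a bypass.
\end{theorem}

\neu{table}
A {\em component} of $Q$ is a connected component of the subquiver on the
knots. We describe it by its inner arrows, adding legs until every knot has two
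incoming and two outgoing arrows.

For $[i,j]\in\Z^2$ call $j-i$ the {\em row} and $i+j$ the {\em time}. Rows are
drawn from top to bottom. Consider the arrows $[i,j]\to[i+1,j]$ and
$[i,j]\to[i,j+1]$.

\begin{definition}
A {\em plane fence} is a finite subset of $\Z^2$ which meets consecutive rows
in intervals, such that the first knots of adjacent rows are joined by an
arrow, and so are the last ones. These knots form the {\em left} and
{\em right boundary}. In the top and bottom row we add the arrows
$[i,j]\to[i+1,j+1]$. A {\em cyclic fence} is the quotient by a translation of a
periodic subset of this kind meeting all rows.
\end{definition}

Let $\sT_n$, $n\ge2$, be the fence $\{i,j\ge0,\ i+j<n\}$. Its {\em diagonal}
consists of the $n$ knots of time $n-1$, and the two outer ones are its
{\em ends}. Let $\sB=\{[0,0],[0,1],[0,2],[1,1]\}$, with the single end
$[0,2]$. These fences and their reverses are called {\em blocks}. A word in
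alternately unreversed and reversed blocks denotes the fence obtained by
identifying consecutive ends.

Two more components are needed. The component $\sC$ has knots $1,\dots,5$ and
arrows $i\to i+1$, $i\to i+3$. The component $\sD$ has eight knots and the arrows
\begin{gather*}
u_0\to u_1\to u_2\to u_3,\qquad u_0,u_1\to w_1,\qquad u_2,w_1\to w_2,\\
u_3,w_1\to c,\qquad c,w_2\to z.
\end{gather*}
In the table, $\mathrm{IGr}$ and $\mathrm{I_2Gr}$ consist of the subspaces
isotropic for one and two general two-forms, respectively, and $\OG$ is the
spinor variety. The variety $F_n\subset\Gr(4,n)$ consists of the subspaces
isotropic for a general three-form. Thus $F_7$ is the Cayley Grassmannian
\cite{Ma}.
{\small
\[
\begin{array}{l|l|l|c}
K&&W(K)&\gamma(K)\\ \hline
\mathsf R:\ 0\le i\le k,\ 0\le j\le l& k+l\ge1&\Gr(k+2,k+l+4)&2\\
\mathsf{Tr}:\ 0\le i\le k,\ i\le j\le k+l-i&1\le k\le l&\Gr(k+2,k+l+4)&2\\
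\mathsf I:\ 0\le i\le k,\ i\le j\le l&1\le k\le l&\mathrm{IGr}(k+2,k+l+4)&1\\
\mathsf{II}:\ 0\le i\le k,\ i\le j\le i+l&k,l\ge1&\mathrm{I_2Gr}(k+2,2k+l+4)&0\\
\sT_n&n\ge2&\OG(n+3,2n+6)&4\\
\sB\sT_2^*&&\OG(6,12)&4\\
\sT_2\sT_2^*&&E_6/P_1&6\\
\sT_2\sT_3^*\sT_2&&E_7/P_7&8\\
\sC&&F_7&0\\
\sD&&F_8&0
\end{array}
\]}

\section{Persistent singularities}\label{persist}

\neu{strata}
A connected set $S$ of knots, other than a single simple knot, is
{\em admissible} if $Q\setminus S$ contains an arrow and each of its knots
keeps an incoming and an outgoing arrow. Arrows into $S$ are {\em entries},
and arrows out of $S$ are {\em exits}. Attaching them to $s$ and $t$ gives a
quiver $Q_S$ with knots $S$. Let $X_S$ be the affine cone over $\PP(Q_S)$.

Let $Z\subset\PP(Q)$ be the locus where the arrows touching $S$ vanish, while
every other knot keeps a non-zero incoming and outgoing arrow. The torus of
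the knots outside $S$ acts freely there, so $Z$ is smooth. Along $Z$, the
variety $\PP(Q)$ is locally $X_S\times Z$.

By \cite[Thm.~1, Cor.~14, Prop.~27]{AS}, the module $T^1_{X_S}$ has a basis
indexed as follows. Take a simple knot $c\in S$, identify $s$ with $t$ in
$Q_S$, and take a non-negative integral flow from the parents to the children of
$c$ which avoids $c$. A bypass $\mu$ in $Q$ splits into its part $\mu'$ on the
arrows touching $S$ and a monomial $\mu''$ on $Z$. Comparing weights and
supports, its class restricts to $\mu''\cdot[\mu']$, up to a non-zero constant.
Bypasses of knots outside $S$ restrict to zero.

Give non-negative integral weights to the arrows of $Q_S$ such that all routes
have positive weight and more than $\dim X_S$ of them have weight one.
Unless stated otherwise, entries have weight one and all other arrows weight zero.
This is allowed whenever $X_S$ is singular, for instance if $S$ contains a
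simple knot. A flow as above which consists of $k$ paths of $Q_S$ then has
weight $k-2$. Hence the classes of negative weight are the following.

\begin{definition}
A {\em corner} of $S$ at a simple knot $c$ having an entry and an exit is a
path in $Q_S$ which avoids $c$ and leads from the tail of the other incoming
arrow to the head of the other outgoing arrow. The {\em monomials} of the
corner are the $\mu''$ of those bypasses $\mu$ of $c$ for which $\mu'$ is this path.
\end{definition}

For example, an induced path has exactly two corners, one at each end.

\neu{kuranishi}
Fix $z_0\in Z$. Let $\mathcal O$ be the completed local ring of $\CB\times Z$
at $(0,z_0)$, and let $n=\dim T^1_{X_S}(<0)$. After lifting coordinates of $Z$,
the versal family becomes a deformation of the formal germ $X_S$ over
$\mathcal O$.

\begin{lemma}\label{kur}
Suppose this deformation is trivialized modulo an ideal $J$. Then there are
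$G_1,\dots,G_n\in J$, equal modulo $J^2$ to the negative components of the
Kodaira--Spencer class, with the following property. If along a smooth arc in
$\CB$ with parameter $\tau$ one has
\[
G_i=\tau^{k_i}\big(g_i+O(\tau)\big)
\]
for a regular sequence $g_1,\dots,g_n$ on $Z$ vanishing at $z_0$, then
$\PP(Q)$ is not smoothable.
\end{lemma}

\begin{proof}
The deformation is a Maurer--Cartan element $\xi$ of the completed Lie algebra
$L$ of derivations of a graded Tate resolution of $X_S$. Split the complex $L$
weight by weight into its cohomology and a part with contracting homotopy $h$.
After a gauge transformation with coefficients in $J$, the element $\xi$ is
in Kuranishi form $\xi=\eta-\frac12h[\xi,\xi]$, with $\eta$ in the cohomology
\cite{GM}. Let the $G_i$ be the negative components of $\eta$.

Modulo the $G_i$, the recursion shows that $\xi$ has only non-negative weights.
So the deformed equations have only terms of weight $\ge2$. The origin is then
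a section along which the routes of weight one are independent in the relative
cotangent space. Thus all fibres over $V(G)$ are singular.

Over the generic point of the arc, the $G_i$ have a common zero at which they
form a regular sequence in the fibre of $\CB\times Z\to\CB$. At this point $V(G)$
is flat over $\CB$. Hence it dominates $\CB$, which is irreducible.
\end{proof}

Let $J$ be generated by the coordinates of $\CB$, and take a line as the arc.
Different corners involve different bypasses, so we obtain:

\begin{corollary}\label{test}
Choose for each corner a linear combination of its monomials. If these
functions form a regular sequence at a common zero in $Z$, then $\PP(Q)$ is
not smoothable.
\end{corollary}

We then say that $S$ {\em obstructs}. This happens if one can choose two
monomials for each corner such that the differences of their exponents are
linearly independent. For one corner we may instead take a single monomial
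containing an arrow $x$, provided the other chosen monomials avoid $x$ and $x$
is {\em removable}, that is, $\{x=0\}$ meets $Z$.

A corner is {\em loose at} a minimal knot if one of its monomials contains a
source leg of that knot. Exchanging the two source legs gives a second monomial.
Looseness at a maximal knot is dual. If all corners are loose at different
pairs of legs, then $S$ obstructs.

\neu{second}
Twice we will need a second order term. Let $b\notin S$ and $c\in S$ be
non-adjacent simple knots. Replace each of them by the four composite arrows
$y_{\alpha\beta}$ through it. Then $\PP(Q)$ becomes the complete intersection
$\det y^b=\det y^c=0$ in a larger quiver variety. Hence
\[
\det y^b=\tau\mu,\qquad \det y^c=\tau_1f
\]
is a flat family for every bypass $\mu$ of $b$ and every linear combination $f$
of bypasses of $c$.

Let $\alpha,\alpha'$ enter $b$ and $\beta,\beta'$ leave it, with
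$\alpha=\beta=1$ near $z_0$. The first equation reads
$y_{\alpha'\beta'}=\alpha'\beta'+\tau\mu$. So the family is locally trivial in
$\tau$, and the effect of $\tau$ is to {\em replace $\alpha'\beta'$ by
$\alpha'\beta'+\tau\mu$ in $f$}.

Add a third parameter $\tau_2$ for bypasses of the other knots of $S$. Apply
Lemma~\ref{kur}, with $J$ the ideal of the $\tau$-line, to the arc
$\tau_1=\tau^3$, $\tau_2=\tau^5$. If the negative components of the modified $f$
have order at most one in $\tau$, then their leading coefficients are the
corresponding $g_i$. They may therefore be used in Corollary~\ref{test},
together with ordinary first order functions for the other knots.

\section{The shape of a smoothable quiver}\label{shape}

\neu{rules}
In this and the next section we assume that $\PP(Q)$ is smoothable. So no
admissible set obstructs.

\begin{lemma}\label{simple}
Every knot is simple and has a bypass.
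\end{lemma}

\begin{proof}
Suppose $v$ is not simple. Let $S$ consist of the knots all of whose routes
contain $v$. This set is admissible, since $v$ is not blocking. The cone $X_S$
is a non-trivial Segre product, hence singular. The knots $<v$ of $S$ have no
exit, and those $>v$ have no entry. So there is no corner, and $S$ obstructs.
Bypasses exist by Theorem~\ref{AS}.
\end{proof}

Fix a component $K$ with at least two knots. A {\em triangle} consists of knots
$a\to b\to c$ and a {\em long} arrow $a\to c$. We call $a,b,c$ its bottom,
middle and top. Looking at where the two paths of a bypass start, one finds:
\begin{itemize}
\item[(R1)] If $v$ has a source leg, then so has every knot $<v$. A knot which
is not minimal has at most one child with a source leg.
\item[(R2)] If the middle of a triangle has a source leg, then its bottom is
minimal.
\end{itemize}
Thus the knots with a source leg form paths, called {\em arms}. Two arms,
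possibly of length zero, start at each minimal knot. Dually, two arms of knots
with sink legs lead to each maximal knot.

\begin{lemma}\label{circ}
If an arrow $a\to c$ of $K$ is parallel to a path of length at least three,
then $K=\sC$.
\end{lemma}

\begin{proof}
Consider the following property of a knot $v$: it has a child $v'$, and its other
outgoing arrow $v\to v^+$ is a sink leg or is parallel to a path of length
$\ge3$ through $v'$. This property passes from $v$ to $v'$. For a sink leg this is
dual to (R1). Otherwise a bypass of $v'$ contains $v\to v^+$. So $v'$ has a child
$\ge v^+$, and this child is not $v^+$ itself.

Hence the knots $\ge a$ form a path, and dually so do the knots $\le c$. Their
union is a path $1\to\dots\to N$. If both parents of $j-1$ are $\ge a$, then a
bypass of $j-1$ shows the same for $j$. With the dual statement, this gives
$K=\{1,\dots,N\}$. Let $i\to\sigma(i)$ be the second arrow leaving $i$. A bypass
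of $i$ shows $\sigma(i-1)\le\sigma(i)$. By (R1), the second arrows are therefore
$i\to i+q$ for some $3\le q<N$.

A path with steps $1$ and $q$ in which no two knots differ by $q-1$ is induced
and admissible. If $N\ne2q-1,3q-2$, then such a path joins $q$ and $N+1-q$.
Indeed, use as many steps $q$ as possible, and if $q-1$ unit steps remain,
separate them by a step $q$. The corner at $q$ is loose at $1$, by the bypass
$s\to1\to q+1$, $q-1\to2q-1\to2q$, where numbers $>N$ mean $t$. Dually, the other
corner is loose at $N$.

If $N=3q-2$, take $S=\{q,\dots,2q-2,N\}$. The corner at $q$ is as before.
That at $N$ has two monomials, ending with the sink legs of $2q-1$ and $2q$.
If $N=2q-1$ and $q\ge4$, take $S=\{1,2,q+2,\dots,N\}$. Use the source legs of
$q-1,q$ for the first corner and the sink legs of $q,q+1$ for the second.
Only $(N,q)=(5,3)$ remains.
\end{proof}

From now on let $K\ne\sC$. Then an arrow of $K$ parallel to another path is the
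long arrow of a triangle.

\begin{lemma}\label{twins}
No two knots of $K$ have the same two knots as parents.
\end{lemma}

\begin{proof}
Call $c,c'$ {\em twins} if they have the same two knots as parents, or if they are
the tops of two triangles with the same middle. Then both paths of a bypass
of $c$ pass through $c'$, and vice versa.

Suppose neither twin has a sink leg. A minimal one among their children is then a
common child $z$. Let $p,p'$ be the other children. If $p=p'$, then $z,p$ are twins.
Otherwise $p>z$ or $p>p'$, and symmetrically for $p'$. Hence $p,p'>z$, and $p,p'$
are twins with middle $z$. So we find a sequence of twins ending with a pair in which
one knot has a sink leg.

Starting from a configuration as in the lemma, construct this sequence and the dual
one. Choose one knot from each pair so as to get a path $S$ from a knot with a
source leg to a knot with a sink leg. This is possible because one can change sides
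in the given configuration. The path is induced and admissible. A bypass of its
last knot may run from the twin to $t$ in any way. So this corner is loose at a
maximal knot, and dually the first one is loose at a minimal knot.
\end{proof}

\neu{pairs}
Two incomparable knots form a {\em split pair} if they have a knot as a common
parent, and a {\em merge pair} if they have a knot as a common child. If both
hold, the four knots form a {\em diamond}. Otherwise the pair is {\em open}.

\begin{lemma}\label{arm}
If $u_0\to\dots\to u_r$ is an arm starting at a minimal knot and $0<i<r$, then
$u_i$ lies in no open split pair.
\end{lemma}

\begin{proof}
For $j<r$ let $w_j$ be the other child of $u_j$. Name the children $w_r,c$ of $u_r$
so that a bypass of $u_r$ reaches $c$ from $s$. Bypasses of the $u_j$ give
$w_0\le w_1\le\dots\le w_r$. By (R2),
\begin{equation}\tag{$*$}
\text{no knot $w_j$ with $0<j<r$ is $>u_{j+1}$.}
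\end{equation}
Hence $S=\{u_i,\dots,u_r\}$ is an admissible induced path.

Suppose $\{u_i,w_{i-1}\}$ is open. The paths $w_{i-1}\leadsto w_i$ give monomials
of the corner at $u_i$. If $w_i=t$, this corner is loose at a maximal knot.
Otherwise such a path has length $\ge2$. Its first arrow $x\colon w_{i-1}\to v$ is
removable, since $v$ has no parent in $S$ by $(*)$.

Now walk backwards from $c$ in $Q\setminus S$, avoiding $x$ and choosing knots as
long as possible. If $c=t$, take a route through $u_0$ avoiding $x$. If the
walk ends at a minimal knot of $Q$, then the corner at $u_r$ is loose and $S$
obstructs.

Otherwise it ends at $v$, and $v$ has a source leg. By (R1) we have $i=1$, and
$w_0=u_1'$, $v=u_2'$ lie on the second arm of $u_0$. Thus all exits of $S$ lead to
vertices $>u_2'$. The same argument applies to $u_1'$. So all exits of
$\{u_1',u_2',\dots\}$ lead to vertices $>u_2$. A path $u_2'\leadsto w_1$ uses one of
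them. Hence $w_1>u_2$, contradicting $(*)$.
\end{proof}

Call an ordered open merge pair $(b,e)$ {\em special} if $e$ is the top of a
triangle whose middle is $<b$. Special split pairs are defined dually.

\begin{proposition}\label{open}
If $(b,e)$ is an open merge pair which is not special, then $e$ has a source leg.
\end{proposition}

\begin{proof}
Suppose not. One path of a bypass of $e$ runs through $b$ to the common child. Let
$a$ be the last parent of $e$ on it, and $d$ the next knot. Then $\{d,e\}$ is a split
pair, and $d<b$.

If this pair is not open, the other path runs through $d$ to the second child of $e$.
It gives in the same way $a'$ and a split pair $\{d',e\}$ with $d'\le d$. If $d'=d$,
then $a=a'$ by Lemma~\ref{twins}. So $a$ is the middle of a triangle with top $e$, and
$(b,e)$ would be special. Hence $d'<d$, and $\{d',e\}$ is open.

In either case we have an open split pair $(e,d)$ with $d<b$. The knot $d$ has no sink
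leg, since otherwise $b$ would contradict the dual of Lemma~\ref{arm}. The pair is
not special, since otherwise every knot $>d$, in particular $b$, would be $>e$. So the
dual argument applies. It produces a counterexample $(d,e')$ with $e'>e$. This cannot
go on forever.
\end{proof}

\begin{lemma}\label{chain}
Let $u$ have a source leg and lie in an open merge pair. Let $v>u$ have a sink leg
and lie in an open split pair. Then some knot $w$ with $u\le w\le v$ belongs to a
triangle.
\end{lemma}

\begin{proof}
Otherwise any path $S$ from $u$ to $v$ is induced and admissible. Let one path of a
bypass of $v$ run from the common parent of the open pair through the partner of $v$
and a maximal knot to $t$. By Proposition~\ref{open}, the remaining two arrows at
$v$ lie in a diamond or include a leg. In the first case take the other side of the
diamond as the second path. In the second case admissibility provides it. So this
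corner is loose at a maximal knot, and dually for $u$.
\end{proof}

\neu{special}
Special pairs account for the second sporadic component.

\begin{proposition}\label{D}
If $K$ has a special merge pair, then $K=\sD$.
\end{proposition}

\begin{proof}
Let $(b,e)$ be special. Then $(e,b)$ is not, since the two middles would coincide.
So $b$ has a source leg. By (R2) and Lemma~\ref{arm}, there is an arm
$u_0\to\dots\to u_r=b$ with $r\ge3$, and there are knots and arrows
\[
u_0\to w_1=e,\quad u_j\to w_j\ (0<j<r),\quad w_1\to\dots\to w_{r-1},\quad u_r,w_1\to c.
\]
Let $w_r$ be the other child of $u_r$. A bypass of $u_r$ consists of paths
$s\leadsto w_1\to c$ and $u_{r-1}\to w_{r-1}\leadsto w_r$.

Suppose $r\ge4$. The set $S=\{w_1,c,u_r\}$ is admissible, with two corners at each of
$u_r$ and $w_1$. The monomials at $u_r$ contain an arbitrary path $s\leadsto u_0$,
respectively $s\leadsto u_1$. This gives two independent binomials. For $w_1$ apply
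(\ref{second}) to the knot $u_{r-1}$. Put $x=(u_{r-2}\to u_{r-1})$ and
$y=(w_{r-2}\to w_{r-1})$. The bypass of $w_1$ runs along the arm and contains
$x\cdot(u_{r-1}\to u_r)$. Up to a unit in the second term, this is replaced by
\[
x\cdot(u_{r-1}\to u_r)+\tau\,y\cdot(s\to u_r).
\]
So the two leading coefficients are $x$ and $y$. These arrows are simultaneously
removable, and $S$ obstructs. Hence $r=3$.

No knot $v>u_0$ other than the $u_j$ has a parent which is not $\ge u_0$. Indeed, take
$v$ minimal with such a parent. A bypass of its other parent shows that the latter is
some $u_j$, and that $v$ is reached from $s$. Then $v=w_3$. But the path from $s$ in a
bypass of $u_3$ is needed for $c$. Moreover, a bypass of $w_2$ shows that its children
are $>u_3$. So all knots of $K$ other than the $u_j$ and $w_1,w_2$ are $>u_3$.

None of $u_1,u_2,u_3,w_1$ is the bottom of a triangle. A minimal bottom other than
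$u_0$ therefore lies in two split pairs, but in at most one merge pair. Having no sink
leg, it is the knot $w_1^*$ of a configuration dual to the one above. It follows that
all further triangles are of the form $\{w_1^*,u_1^*,u_0^*\}$. By Lemma~\ref{chain},
{\em no knot $>u_3$ with a sink leg lies in an open split pair.}

Suppose there is no dual configuration. Then the knots $>u_3$ lie in no open pair.
Counting their pairs, each has as many sink legs as it has parents with a sink leg.
Hence the two arms of a maximal knot $\ge c$ extend back to $u_3$ and $w_2$. These
two knots, and so all knots $>u_3$, have sink legs. By the same count, every knot
$>u_3$ except $c$ is maximal. This gives $K=\sD$.

Suppose there is a dual configuration. Then $u_3^*\in\{u_3,w_2\}$, and symmetrically
$u_3\in\{u_3^*,w_2^*\}$. If $u_3^*=w_2$, then $u_3=w_2^*$, and
$S=\{u_2,u_3,w_2,w_3\}$ is an admissible diamond. Its two corners are loose at $u_0$
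and $u_0^*$.

If $u_3^*=u_3$, then $K$ arises from $\sD$ by adding a knot with parents $w_2,z$. Give
weight one to the four arrows $u_2\to u_3\to c$, $u_2\to w_2$, $w_1\to c$, weight two
to $w_1\to w_2$, and weight zero to all other arrows of $Q$. Every bypass has the same
weight as the four arrows at its knot. So this $\C^*$ acts trivially on $\CB$, and it
acts on the fibres of the versal family. For $S=K\setminus\{u_3\}$, the deformed
equations of $X_S$ are thus homogeneous of weight $\ge2$. As $\dim X_S=13$ and $48$
routes of $Q_S$ have weight one, all fibres are singular.
\end{proof}

\section{Fences}\label{fences}

\neu{ropes}
We may now assume that $K$ has no special pair.

\begin{proposition}
$K$ is a plane fence, or a cyclic fence without triangles.
\end{proposition}

\begin{proof}
A {\em side} is a path of length two inside a diamond or a triangle. By
Lemma~\ref{twins}, an arrow begins at most one side and ends at most one side. At each
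knot $b$ we pair the incoming with the outgoing arrows, first pairing those which form
a side.

Call a remaining arrow {\em odd} if it is neither a leg nor long. By (R1) and
Proposition~\ref{open}, an incoming odd arrow forces a sink leg at $b$, and dually. If
both incoming arrows are odd, then no outgoing arrow is odd or long, so both are legs.
Hence we can pair every odd arrow with a leg.

The pairing decomposes $K$ with its legs into routes, the {\em ropes}. Each knot lies
on two ropes. Three consecutive knots of a rope form a side or are joined by two long
arrows. In both cases the first and the third lie on the same second rope. Two
consecutive knots do so exactly if their arrow is long.

Therefore a rope either meets only one rope, or it alternates between two. So the ropes
are arranged in a line or in a cycle. The knots shared by two neighbouring ropes form
a row.
\end{proof}

\neu{notches}
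A row is a {\em source notch} if the first knots of both adjacent rows are parents of
its first knot. These two {\em partners} have source legs and form an open merge pair.
The upper one is called {\em curved below}, the lower one {\em curved above}.
{\em Sink notches} and their curved knots are defined dually. If the top (bottom) row
is a single knot, this knot is also called curved above (below).

A {\em junction} is a partner at both a source notch and a sink notch. It is alone in
its row, and the two notches lie on opposite sides of it.

\begin{lemma}\label{rect}
Let $v$ be curved above. In the plane case, assume that $v$ or a knot in a lower row
is alone in its row and curved below. Then $v$ is curved below, unless $K$ is of type
$\mathsf R$.
\end{lemma}

\begin{proof}
In the plane case ignore the rows below that single knot. In the cyclic case work in
the cover. From $v$, decrease $i$ as far as possible. Then follow the left boundary with
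increasing $j$ to a knot $v+[-p,\alpha]$ which is curved below. Dually, find such a
knot $v+[-\beta,q]$ on the right boundary.

If $\alpha>q$ and $\beta>p$, then the left boundary contains $v+[-p,q+1]$, and the right
boundary contains the earlier knot $v+[-p-1,q]$ of the same row. This is absurd. So one
of the two knots, call it $u$, spans with $v$ a rectangle $S\subseteq K$. We assume
$u\ne v$. A rectangle has exactly two corners, here at $u$ and $v$. If it is a path,
their bypasses are completed as in Lemma~\ref{chain}.

{\em Plane case.} The set $S$ is admissible unless $S=K$. A corner at a notch is loose
by way of the arm of its partner, which lies in rows beyond $S$. If only one corner is at
a notch, then $\dim Z\ge2$, and the monomials of the other corner contain an arbitrary
route of $Q\setminus S$. In both cases $S$ obstructs. If neither is at a notch, then
$K=S$.

{\em Cyclic case.} Choose $S$ minimal among all rectangles with top $v$ curved above and
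bottom $u\ne v$ curved below. Then $S$ contains no other curved knot. By symmetry let
$u$ belong to a source notch. Let $o$ be the least knot of $S$, and let $\alpha$ be the
length of the side from $o$ to $u$, which lies on an arm. If the period has $j$-coordinate
$P$, then $\alpha\le P-1$. Equality holds only if $o$ is the only minimal knot of $K$. For
$\alpha\le P-2$, the rectangle embeds in $K$ as an induced admissible subquiver.

Let $v$ belong to a sink notch. Then $\alpha\ge1$ by Lemma~\ref{chain}. Suppose $o$ is
minimal in $K$. Its second arm ends in a curved knot, so $v$ lies on this arm. But $v$ is
not $o$, nor an inner knot by Lemma~\ref{arm}, nor the end, which has a source notch above
it. So $o$ is not minimal, and the arm of the partner of $u$ avoids $S$. The dual holds
for $v$, and $S$ obstructs.

Let $v$ belong to a source notch. Then $o$ is minimal, and $u,v$ are the ends of its arms.
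If there are other minimal knots, the arms of the two partners give independent
binomials, unless both arms reduce to one knot $o'$.

In the remaining cases the only minimal knots are $o$ and possibly $o'$. Every knot
then lies in $S$ or is $\ge u,v$ or $o'$. By Lemma~\ref{chain} and the choice of $S$,
the two partners of a sink notch must be $u$ and $v$. However, if $S$ is a path, one of them
is minimal. If it is not, the only split pair containing $u$ lies in a diamond.
This is a contradiction.
\end{proof}

\neu{stairs}
A top or bottom row with at least two knots is called a {\em staircase}.

\begin{proposition}\label{stair}
Up to reversal, either $K$ is of type $\mathsf I$, $\mathsf{II}$ or $\mathsf{Tr}$, or
each staircase lies in a block $\sB$ or $\sB^*$ whose end is a junction.
\end{proposition}

\begin{proof}
A staircase is an admissible induced path. If the middle of its first triangle has no
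source leg, then its first corner is loose at a minimal knot. The dual holds at the other
end. So after a reversal we may assume that the staircase is the top row
$[0,0],\dots,[k,k]$, and that $[0,0]$ has an arm ending at $u=[0,r]$ with $r\ge1$.

We claim that {\em $u$ lies in the bottom row or is a junction}. Suppose there is a
source notch below $u$. The set $\{[i,j]\in K: j\le r\}$ is admissible. All its corners
are at $u$, and they are loose. So there must be more than one corner. This means
$[1,r]\notin K$ and $[1,r-1]\in K$, and then $u$ is a junction.

Suppose $u$ lies in a bottom staircase, so that there is no source notch. By (R2), the
first middle of this staircase has no source leg. Hence its last middle has a sink leg.
By the dual claim, the arm through this knot reaches the top row. So $K$ is of type
$\mathsf{II}$.

Otherwise $u$ is alone in its row. If there is no sink notch, then $K$ is of type
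$\mathsf I$. If there is one, let $[i_0,l]$ be the upper partner of the topmost sink notch.
If $i_0<k$, then $\{i_0\le i\le k,\ i\le j\le l\}$ is admissible. It has a single corner,
at $[i_0,l]$, and this corner is loose. Hence $i_0=k$. By Lemma~\ref{rect}, the knots
$[k-1,l+1],[k-2,l+2],\dots$ are partners at successive sink notches until $u$ is reached.
So the rows down to $u$ form a fence of type $\mathsf{Tr}$.

Finally, let $u$ be a junction and $(k,l)\neq(1,1)$. The part $\{i\ge1\}$ of this fence is
admissible and has two corners. They sit at $[1,k+l-1]$ if $k\ge2$, and at the two ends of
a path if $k=1$. The monomials of both contain an arbitrary path $u\leadsto t$. The arm
through $u$ has at least three sink legs, so this set obstructs. The case $k=l=1$ is $\sB$.
\end{proof}

\neu{blocks}
Suppose $K$ is not of type $\mathsf R$, $\mathsf I$, $\mathsf{II}$, $\mathsf{Tr}$. By
Lemma~\ref{rect} and its mirror image, every curved knot outside the staircases is curved
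on both sides.

Hence the source notches outside the blocks $\sB^*$ come in runs, with partners
$d_1,\dots,d_n$. Each of $d_1,d_n$ is a junction or a {\em free end}, that is, the single
knot of the top or bottom row. A run cannot close up in a cyclic fence. Indeed, there would
be no junction, a run of sink notches would close up too, and Lemma~\ref{chain} would apply.

There is no sink notch between $d_1$ and $d_n$. Its run would have to reach the row of $d_1$
and make this row a sink notch, whereas $d_1$ has a sink leg. So these rows form a block
$\sT_n^*$ with diagonal $d_1,\dots,d_n$. At a junction a run of the opposite kind begins.
Thus $K$ is a linear or cyclic word in blocks.

\begin{proposition}\label{words}
Up to reversal, a word with at least two blocks is $\sB\sT_2^*$, $\sT_2\sT_2^*$ or
$\sT_2\sT_3^*\sT_2$.
\end{proposition}

\begin{proof}
In a block $\sT_n^*$, let $S_{ij}$ be the smaller block with diagonal $d_i,\dots,d_j$.
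It has two corners at each of $d_i,d_j$. The monomials at $d_i$ contain an arbitrary
{\em outer path}. For $i=2$ this is a path $s\leadsto d_1$. For $i=1$ it is a route of
$Q\setminus S_{ij}$ if $d_1$ is free, and otherwise a path to $t$ from the partner of $d_1$
in the next block. The same holds at $d_j$, and dually for $\sT_n$.

An arm through a junction has three legs inside a block of size $n=2$, and at least four
inside any other block. Paths along arms are distinguished by their legs, which gives the
independence needed below. Whenever a free end is used, $Q\setminus S$ contains a whole
block. Then $\dim Z\ge6$, and the routes supply the remaining independent differences.
We omit the stars, and call a block {\em inner} if both its ends are junctions.

(a) {\em A block $\sT_n$ with a free end has $n=2$.} Otherwise, if $d_1$ is free,
$S_{1,n-1}$ obstructs.

(b) {\em There is no inner $\sT_2$.} Suppose an inner $\sT_2$ meets a block $N$ which is
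not an inner $\sT_2$. The common junction, as a knot of $N$, has at least three outer paths.
If $N=\sB$, then $S=N$ has only the two corners at this junction and obstructs. If
$N=\sT_2$, then $S=N$ obstructs. If $N=\sT_n$ with $n\ge3$ and the junction is $d_1$, then
$S_{1,n-1}$ obstructs.

It remains to treat a cyclic word of blocks $\sT_2$. It has at least four blocks, since two
would form a diamond. Let $S$ be one block $\sT_2^*$. At each end, one corner is loose at the
parent of the opposite end. For the other corner use the sink leg of the partner.

(c) {\em Inner blocks have $n=3$.} If $n\ge4$, then $S_{2,n-1}$ obstructs. Should both arms
lie in the same block, each has two legs of its own by (b).

(d) {\em $\sB$ is not followed by $\sT_3$ or $\sB$.} Otherwise the junction $u=[0,2]$ has a
child $c$ with a sink leg, a minimal second parent $e$, and a maximal child $z$. Take $S=\sB$.
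Give weight one to its entries and also to one sink leg of $a=[1,1]$. Then $13$ routes have
weight one, while $\dim X_S=8$.

There are four classes of negative weight. One is the corner at $u$ through the other sink leg
of $a$, and it is loose at $e$. The others are the three bypasses of $a$ in $Q_S$. They
correspond to the quadratic monomials in the exits $\eta=(u\to t)$ and $\alpha'=(u\to c)$.

Apply (\ref{second}) to the knot $c$. Its bypass is $\eta\pi$ for a path $\pi\colon e\leadsto z$.
Let $\beta'=(c\to z)$, and let $\zeta_1,\zeta_2$ be the sink legs of $z$. The paths
$u\leadsto t$ become
\[
E_1=\eta,\qquad E_2=\alpha',\qquad E_{2+i}=(\alpha'\beta'+\tau\pi\eta)\zeta_i\quad(i=1,2).
\]
We may deform $a$ by any quadratic form in these. For $E_1(E_3-E_2)+E_2(E_4-E_2)$, the leading
coefficients of $\eta^2,\eta\alpha',\alpha'^2$ are
\[
\pi\zeta_1,\qquad \beta'\zeta_1-1,\qquad \beta'\zeta_2-1 .
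\]
The first arrow of $\pi$ is removable, so $S$ obstructs.

(e) Apart from the asserted words, we are left with cyclic words in $\sT_3$ and words beginning
with $\sT_2\sT_3\sT_3$. Let $u$ be a junction, in the latter case the first one. Let $S$ be
$e\leftarrow x\to u\to c\leftarrow e'$, where $e,e'$ are the partners of $u$. This set is
admissible and has three corners at each of $e,e'$. On each side the outer paths are arbitrary
routes, or they run along an arm with four legs. So $S$ obstructs.
\end{proof}

\section{Smoothings}\label{smooth}

\neu{limits}
Let $\PP(K,b)$ be the variety of the quiver consisting of $K$ and $b$ free arrows. Adding a free
arrow means taking the projective cone.

We will use the following consequence of Hironaka's lemma \cite[III.9.12]{Ha}. If a flat limit of
smooth subvarieties of a projective space contains a normal variety of the same dimension and
degree, then it equals that variety. Being contained in such a limit is preserved when one
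rescales coordinates by powers of $\eps$ and lets $\eps\to0$.

\begin{proposition}\label{degen}
For every $K$ in the table, $W(K)$ degenerates to $\PP(K,\gamma(K))$.
\end{proposition}

\begin{proof}
For a plane fence, place an element before, between and after the knots of each row. Let an
element cover those in the next row whose time differs by one. Routes correspond to the order
ideals of this poset, and $\PP(K,0)$ is its Hibi variety. A free arrow adds a new least or
greatest element.

{\em Minuscule types.} For $\mathsf R$, $\sT_n$, $\sT_2\sT_2^*$ and $\sT_2\sT_3^*\sT_2$, adding
$\gamma/2$ elements at each end gives the minuscule poset of $W(K)$. The degeneration of $W(K)$
to its Hibi variety is \cite{GL}.

{\em Types $\mathsf I$ and $\mathsf{II}$.} Put $\kappa=k+2$. The class of
$\mathrm{IGr}(\kappa,n)$ is the top Chern class of $\Lambda^2\mathcal S^*$, which is the Schubert
class of $(\kappa-1,\dots,1)$. The closure of its orbit in the Hilbert scheme of $\Gr(\kappa,n)$
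has a Borel fixed point. By Hironaka's lemma, this point is the Schubert variety.

Intersect this degeneration with the opposite Schubert hyperplane, respectively with the opposite
degeneration. The resulting family is flat, since opposite Schubert varieties are Cohen--Macaulay
and meet properly. Schubert and Richardson varieties are cut out by Pl\"ucker coordinates, and by
standard monomial theory they degenerate along with $\Gr(\kappa,n)$ to the Hibi varieties of their
shapes. The Schubert variety gives $\PP(\mathsf I,1)$. The two Richardson varieties give
$\PP(\mathsf I,0)$ and $\PP(\mathsf{II},0)$.

{\em Type $\mathsf{Tr}$.} Let $G=\Sp_{2r}$ with $r=\lfloor n/2\rfloor$ act on the coordinate ring
$A$ of $\Gr(\kappa,n)$. Then $A_1=\bigoplus V(\omega_j)$, summed over $0\le j\le\kappa$, with
$j\equiv\kappa \bmod 2$ if $n$ is even. By \cite{Po}, $A$ degenerates to
$(\C[G/U]\otimes A^U)^T$. This algebra contains $\bigoplus_d\bigoplus_\lambda V(\lambda)$, where
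$\lambda$ runs through the sums of $d$ of these $\omega_j$.

By \cite{Ca,Li}, the ring $\C[G/U]$ degenerates, compatibly with its grading by $\lambda$, to the
semigroup ring of patterns $\lambda^1,\dots,\lambda^{2r}=\lambda$. These are interlacing
partitions, and $\lambda^j$ has at most $\lceil j/2\rceil$ parts. In our situation, $\lambda^{n-1}$
runs through all partitions inside $(d^\kappa)$, and it determines $\lambda$. We obtain the Hibi
ring of the trapezoid $\{(i,j):1\le i\le\kappa,\ 2i-1\le j<n\}$, which is the poset of
$\PP(\mathsf{Tr},2)$. By \cite{Pr} it has the same Hilbert function as $A$. So the inclusion above
is an equality.

{\em Degrees of the remaining types.} The degree of $\PP(K,b)$ is the number of non-negative
integral flows to $t$ in which each knot emits one unit and $s$ emits none \cite{BV}.
For $\sB\sT_2^*$ this gives $286=\deg\OG(6,12)$, cf.\ \cite{HPPW}. For $\sC$ it gives
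$109+73=182$, according to the arrow used by the knot $1$. For $\sD$ it gives
\[
2\cdot1592+2\cdot1990+1878=9042,
\]
according to the outflows $(3,1),(2,2),(1,3)$ of $(w_1,u_2)$. The class of $F_n$ is
$c_4(\mathcal S(1))=\sigma_{31}+\sigma_{22}+\sigma_{211}+\sigma_{1111}$. The hook length formula gives
\begin{align*}
\deg F_7&=70+56+42+14=182,\\
\deg F_8&=2970+2640+2970+462=9042 .
\end{align*}
The dimensions $15$, $8$, $12$ agree as well. It remains to find the routes in a limit. Here we
may use points at which a special three-form vanishes transversally, since they deform with the form.

{\em Type $\sC$.} Take the form $x_1x_2y_1+x_3x_4y_2+y_1y_2y_3$. In the chart where
$x_1,x_3,y_1,y_2$ are coordinates on the four-plane, isotropy means four independent linear
equations. Their solutions are
\begin{gather*}
x_2=\sigma x_1+ky_1+\lambda y_2,\qquad x_4=\rho x_3+\mu y_1+ly_2,\\
y_3=\lambda x_1-\mu x_3+my_1+ny_2 .
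\end{gather*}
For $\sigma,\rho\gg k,l\gg1$, the leading terms of the Pl\"ucker coordinates are, up to sign, the
$28$ products
\begin{gather*}
\{1,\sigma\}\{1,\rho\}\{1,m,n\},\qquad \{1,\sigma\}\{\mu,l,lm\},\\
\{1,\rho\}\{\lambda,k,kn\},\qquad \{k,\lambda\}\{l,\mu\}.
\end{gather*}
These are the routes of $\sC$. The source legs at $1,1,2,3$ are $1,\sigma,k,\lambda$, and the sink
legs at $3,4,5,5$ are $\mu,l,1,\rho$. The arrows $1\to4$ and $2\to5$ are $m$ and $n$, and the others
are $1$.

{\em Two auxiliary limits.} Let $Y$ be the closure of the set of pairs $(a,A)$ with
$A=a\wedge a'$, where $a,a'\in\C^4$ satisfy $a_1a_2'-a_2a_1'+a_3a_4'-a_4a_3'=0$. Put
$a=(a_1,a_2,\eps a_3,\eps^2a_4)$ and $a'=(0,O(\eps),\alpha,\beta)$. In the limit we get
$(a_1,\dots,a_4)$ and $(a_1\alpha,a_2\alpha,a_1\beta,a_2\beta,a_3\beta)$. These are the paths from
$s$ to $[0,2]$ and to $[1,1]$ in $\sB$.

Similarly, $Y'=\{(b,b')\in\C^3\times\C^3: b\cdot b'=0\}$ degenerates to $b_2b_2'+b_3b_3'=0$. This is
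parametrized by the paths to $t$ from the two ends of $\sT_2^*$. Below, $\omega=e_{14}+e_{23}$, and
all rescalings commute with its stabilizer $\Sp_4$. So it suffices to find the points with
$(a,A)=(e_1,e_{12})$.

{\em Type $\sD$.} By these two limits, it suffices to obtain the general point
\[
(1,\ c_1b',\ a\otimes b,\ c_2a,\ c_1c_2\,a\otimes b',\ c_3A\otimes b',\ c_4A\otimes b),\qquad c_i\in\C.
\]
Take the form $\omega\wedge x+y_1y_2y_3$ on $\C^4\oplus\C\oplus\C^3$, and consider graphs over $\C^4$.
The isotropy condition can be solved for $x$, so it is transversal. For $y=m_1e_1+m_2e_2+m_3e_3$ with
$m_i\in\C^3$, it gives $x=-\det(m_1,m_2,m_3)\,e_1$. Put
\[
m_1=b,\qquad m_2=\eps(\mu b+\eps\lambda k),\qquad m_3=\eps^3(\rho k+\eps\nu n),
\]
where $b\times k=b'$ and $\det(b,k,n)=1$. Consider the Pl\"ucker coordinates $1$, the $\omega$-part of
$y\wedge y$, then $y$, $x$, $x\wedge y\wedge y$, the primitive part of $y\wedge y$, and $x\wedge y$.
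Up to constant factors, their leading terms are as required, with
$(c_1,\dots,c_4)=(\mu\rho,\lambda\nu,\lambda,\lambda\mu\nu)$.

{\em Type $\sB\sT_2^*$.} Here it suffices to obtain the general point
$(a\otimes b,\ A\otimes c,\ b'\otimes d,\ g)$ with $c,d\in\C^2$ and $g\in\C^4$. The components of a
pure spinor $\exp(w+v_1e_5+v_2e_6+re_{56})$, with $w\in\Lambda^2\C^4$ and $v_i\in\C^4$, are
\[
1,\ \ w,\ \ w^2/2,\ \ v_i,\ \ wv_i,\ \ r,\ \ rw-v_1v_2,\ \ rw^2/2-wv_1v_2 .
\]
Define $\hat w$ by $\omega\wedge\hat wv=w\wedge v$, and put
\[
w=p\,e_{12}+\alpha e_{14}+\beta e_{23}+\delta e_{24}+q\,e_{34},\qquad v_1=xe_1,\qquad v_2=\hat wv_1+g .
\]
One computes
\[
\hat we_1=\beta e_1-\delta e_2-qe_3,\qquad
\hat w^2e_1=(\beta^2-pq)e_1-(\alpha+\beta)(\delta e_2+qe_3).
\]
Let $\alpha,\beta,\delta,q,r,g$ have orders $2,2,3,4,4,10$ in $\eps$. Split the components into
$\Sp_4$-types, and use $g$ as one of the four vectors. The leading terms are of the required form, with
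\begin{gather*}
b=x(1,\beta,\beta^2-pq),\qquad b'=(\alpha\beta+pq,-\alpha-\beta,1),\\
c=(p,x^2\delta),\qquad d=(1,r).
\end{gather*}
These are general subject to $b\cdot b'=0$, up to the projective scaling.
\end{proof}

\neu{final}
We can now combine the two directions.

\begin{theorem}\label{main}
Let $Q$ be a tight flag quiver such that $\PP(Q)$ has Picard number one. Then $\PP(Q)$ is smoothable
if and only if $Q$ consists of $b$ free arrows, $a$ isolated knots of valence four, and at most one
further component $K$, where $K$ or $K^*$ occurs in the table and
\[
3a+b\le\gamma(K).
\]
In this case $\PP(Q)$ deforms to a smooth complete intersection of $a$ quadrics. The ambient variety is
a projective space if $K$ is absent, and otherwise a linear section of $W(K)$ or a cone over $W(K)$.
\end{theorem}

\begin{proof}
Let $\PP(Q)$ be smoothable. By \S\ref{shape} and \S\ref{fences}, all knots are simple, and every
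component $K$ with at least two knots is in the table up to reversal. By inspection, $S=K$ has exactly
$\gamma(K)$ corners. The monomials of each are all routes of $Q\setminus K$. So $K$ obstructs unless the
cone over $\PP(Q\setminus K)$ has dimension at most $\gamma(K)$.

A free arrow contributes $1$ to this dimension, an isolated knot $3$, and a larger component at least
$5$. Two larger components would thus both have $\gamma\ge5$. But then each contributes at least
$11>\gamma$. This proves necessity.

Conversely, replace each isolated knot by four free arrows. This exhibits $\PP(Q)$ as a complete
intersection of $a$ quadrics in a projective space or in $\PP(K,4a+b)$. By Proposition~\ref{degen}, the
latter deforms to a general linear section of $W(K)$ if $4a+b\le\gamma(K)$. Otherwise it deforms to the
cone over $W(K)$ with a vertex of dimension $4a+b-\gamma(K)-1<a$. These families are flat, since the toric
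varieties are arithmetically Cohen--Macaulay. The intersection of $a$ general quadrics misses the vertex,
and it is smooth by Bertini's theorem.
\end{proof}

\begin{corollary}\label{onesink}
Let $Q$ be any tight flag quiver with one sink, and cut it at its blocking knots. Then $\PP(Q)$ is
smoothable if and only if each piece is as in Theorem~\ref{main}.
\end{corollary}

\begin{proof}
The variety $\PP(Q)$ is the product of the varieties of the pieces. Every bypass lies in one piece. By
Theorem~\ref{AS}, the product of their versal families is therefore versal.
\end{proof}

\begin{example}
The varieties of the quivers $Q^1$ and $Q^2$ of \cite[Ex.~23]{AS} are both smoothable in codimension
three. The quiver $Q^1$ is of type $\mathsf I$ with $k=l=1$, and its variety deforms to a hyperplane section
of $\mathrm{IGr}(3,6)$. The variety of $Q^2$ is not smoothable, by Lemma~\ref{simple}.

Next, take $N\ge2$ knots with arrows $i\to i+1$ and $i\to i+2$. All knots are simple and have bypasses.
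Nevertheless, the variety is smoothable exactly if $N$ is even or $N=3$.
\end{example}

\begin{remark}
With several sinks a classification must look different. Take any connected graph without leaves, regard its
vertices as sinks, and replace each edge by a knot with two source legs. The resulting variety is a complete
intersection of bilinear equations in a product of projective spaces, and hence smoothable.
\end{remark}

\end{document}
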